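\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\AC}[1]{\Sigma^1_{#1}\textnormal{-}\mathsf{AC}_0}
\newcommand{\CA}[1]{\Pi^1_{#1}\textnormal{-}\mathsf{CA}_0}
\newcommand{\QF}[1]{\mathsf{QF}\textnormal{-}\mathsf{AC}^{#1}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\ACAU}{\mathsf{ACA}_0^{\U}}
\newcommand{\ACU}{\mathsf{AC}^{\U}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\Sat}{\mathsf{Sat}}
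\newcommand{\nf}{\operatorname{nf}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tow}{\operatorname{tow}}

\title{Choice, Finite Types, and Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Friedman's conservation theorem for choice holds feasibly at every level: for each $k$, a polynomial-time algorithm turns proofs of $\Pi^1_{\min(k+2,4)}$ sentences in $\AC{k+1}$ into proofs in $\CA{k}$. Likewise, arithmetic in all finite types with Feferman's $\mu$, a non-principal ultrafilter and $\QF{0,1}$ is feasibly reducible to $\ACA$ for $\Pi^1_2$ sentences. Without $\QF{0,1}$, this theory is fully and feasibly conservative over Towsner's second-order theory of an ultrafilter, which settles a problem left open by Kreuzer. The main tool is a general criterion: over a finitely axiomatized sequential theory, a provably correct proof transformation of iterated exponential cost can be replaced by a polynomial-time one, provided that it keeps the depth of formulae polynomial.
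\end{abstract}

\tableofcontents

\section{Introduction}

A classical theorem of second-order arithmetic says that choice can be eliminated in favour of comprehension one level lower: $\AC{k+1}$ is conservative over $\CA{k}$ for $\Pi^1_{\min(k+2,4)}$ sentences, where $\CA{0}$ means $\ACA$. The theorem goes back to Friedman \cite{Friedman} and, for $k=0$, to Barwise and Schlipf \cite{BS}; see \cite[Section IX.4]{Simpson}. Its first proofs were model-theoretic. The syntactic treatments of Feferman and Sieg \cite{FS} and Cantini \cite{Cantini} eliminate cuts, and so may lengthen a proof by a tower of exponentials.

Such an increase is sometimes unavoidable. This is so for $\ACA$ over $\PA$, by work of Pudl\'ak and Solovay (see \cite{Pudlak}), and Suzuki \cite{Suzuki} has recently shown it for the conservation theorems concerning \emph{dependent} choice. In other cases it is an artefact of the method. H\'ajek \cite{Hajek} and Avigad \cite{Avigad} eliminated weak K\"onig's lemma at polynomial cost, and Ko{\l}odziejczyk, Wong and Yokoyama \cite{KWY} did the same for Ramsey's theorem for pairs in proofs of $\forall\Sigma^0_2$ sentences. Our first result places Friedman's theorem in the second group.

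\begin{theorem}\label{thm:choice}
For every $k\ge 0$ there is a polynomial-time algorithm which turns each $\AC{k+1}$-proof of a $\Pi^1_{\min(k+2,4)}$ sentence into a $\CA{k}$-proof of that sentence.
\end{theorem}

For $k=0$, Sato \cite{Sato} has given an ``ultrafinitistic'' conservation proof by interpretations that pass through intuitionistic theories, and we claim no priority for that case. We know of no earlier polynomial bound for $k\ge1$.

The second result concerns higher-order reverse mathematics. Let $\HH$ be Kohlenbach's theory $\RCA^\omega$ \cite{Kohlenbach} with Feferman's operator $\mu$ and a non-principal ultrafilter. Kreuzer \cite{Kreuzer1} eliminated the ultrafilter from proofs of $\Pi^1_2$ sentences by functional interpretation and normalization. Towsner \cite{Towsner} studied a second-order theory with an ultrafilter predicate, here called $\ACAU$. Kreuzer \cite{Kreuzer2} recorded as open whether the higher-order theory is conservative over the second-order one.

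\begin{theorem}\label{thm:types}
There are polynomial-time algorithms which turn
\begin{enumerate}
\item each $\HH$-proof of a sentence in the language of $\ACAU$ into an $\ACAU$-proof of it;
\item each $(\HH+\QF{0,1})$-proof of a $\Pi^1_2$ sentence into an $\ACA$-proof of it.
\end{enumerate}
In particular, Kreuzer's problem has a positive answer.
\end{theorem}

The elimination of choice rests on Theorem \ref{thm:criterion}, which implies that over a finitely axiomatized sequential theory, one round of cut elimination has only polynomial cost. The long cut-free proof is never written down. Instead, the base theory proves briefly that it exists and that its conclusion is true.

This way of assembling a short proof (verify the given proof internally, apply a formalized conservation theorem, reflect, and remove a partial truth predicate) was used over $\PA$ by Enayat, {\L}e{\l}yk and Wcis{\l}o \cite{ELW}, who credit Pakhomov with pointing it out. A finitely axiomatized theory has reflection only on a definable cut, for which we follow Pudl\'ak \cite{Cuts}. Corollary \ref{cor:cutfree} is a counterpart of Friedman's characterization of interpretability by cut-free consistency (see \cite{Visser}). An unpublished general method of Pakhomov for eliminating collection is mentioned in \cite{KWY}; we have not seen it, and it may overlap with our criterion.

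The paper is arranged as follows. Section 2 proves the criterion and deduces that a predicate for a very short cut can be added to any sequential theory at polynomial cost. Section 3 introduces the theories. Section 4 proves Theorems \ref{thm:choice} and \ref{thm:types}. Section 5 lists two questions, and the Appendix proves a routine lemma on universal formulae.

\section{Behind the scenes: the machinery of short proofs}

\subsection{Feasible reductions}

A \emph{theory} is a polynomial-time decidable set of axioms. Proofs are written in a Hilbert calculus, and their length is measured in bits.

\begin{definition}
$B$ is \emph{feasibly reducible} to $A$ for a set of sentences $\Gamma$ if a polynomial-time algorithm turns every $B$-proof of a sentence in $\Gamma$ into an $A$-proof of that sentence.
\end{definition}

A family of sentences is \emph{feasibly provable} if proofs of its members can be computed in polynomial time from their indices. Numerical indices are given in unary.

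We often use \emph{templates}: once a sentence containing a new predicate letter has been proved, its substitution instances are feasibly provable. We also use the standard polynomial-time translations which replace functions by their graphs, merge sorts, and relativize a proof to an interpretation; see \cite{Pudlak} and \cite[Section 1]{KWY}. In this section languages are finite, relational and one-sorted.

Write $\EA$ for $\mathsf{I}\Delta_0+\exp$. Put $2_0(x)=x$, $2_{m+1}(x)=2^{2_m(x)}$ and $\tow(m)=2_m(1)$. The graphs of these functions have their usual definitions in $\EA$.

\begin{definition}
A theory is \emph{sequential} if it proves that a formula $N(x)$, with definable operations, determines a model of $\EA$, and if it has a definable operation $(s)_i$, total for all $s$ and all $i\in N$, for which it proves
\[
\forall s,x\ \forall i\in N\ \exists s'\,\bigl((s')_i=x\ \wedge\ \forall j\in N\,(j\ne i\to (s')_j=(s)_j)\bigr).
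\]
\end{definition}

This is slightly stronger than the usual definition. It covers all extensions of $\ACA$. Since $\EA$ is finitely axiomatizable, it amounts to proving a single sentence. Syntax is always arithmetized in $N$.

The \emph{depth} of a formula is the height of its syntactic tree. We use Tait's calculus, whose formulae are in negation normal form and whose sequents are finite sets, read disjunctively. An \emph{$A$-derivation} is a sequence of sequents, called lines. Each line either contains complementary literals, an equality axiom or an axiom of $A$, or follows from earlier lines by weakening, cut, or a rule for $\wedge,\vee,\forall,\exists$. The depth of a derivation is the greatest depth of a formula in it.

We need three standard facts.
\begin{enumerate}
\item[(F1)] The true instances of a polynomial-time predicate, written with binary numerals, are feasibly provable in $\EA$ (see \cite{Pudlak,ELW}).
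\item[(F2)] Fix a formula $\Phi(R,\bar x)$ with a predicate letter $R$. There are formulae $\psi_m(\bar x)$, with $\psi_0=R(\bar x)$, such that the equivalences $\psi_{m+1}(\bar x)\leftrightarrow\Phi(\psi_m,\bar x)$ are feasibly provable in any sequential theory \cite[Section 3.2]{Pudlak}.
\item[(F3)] For some polynomial $q$, $\EA$ proves the following. Suppose that $\varphi$ has a proof of length at most $n$, and that $\tow(q(n))$ exists. Then the sequent consisting of $\varphi$ and the negations of the non-logical and equality axioms used has a cut-free tree derivation in pure logic, of size at most $\tow(q(n))$ \cite[Section V.5]{HP}.
\end{enumerate}

\subsection{Cuts and reflection}

A \emph{cut} is a subclass of $N$ that contains $0$ and is closed downwards and under successor. The next two lemmas are forms of results of Solovay and Pudl\'ak \cite{Cuts,Pudlak}.

\begin{lemma}\label{lem:shorten}
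In a sequential theory, given a formula $K(x)$ and a number $m$, one can compute in polynomial time a formula $K_m(x)$ and a proof of the following. If $K$ is a cut, then $K_m$ is a cut closed under addition, and for every $x\in K_m$ the number $2_m(x)$ exists and lies in $K$.
\end{lemma}

\begin{proof}
If $K$ is a cut, then $K^+=\{x\in N:\forall y\in K\ (y+x\in K)\}$ is a cut contained in $K$ and closed under addition. Hence $K'=\{x\in N:2^x\in K^+\}$ is a cut. By (F2), iterate $K\mapsto K'$ to obtain short formulae $K^{(0)}=K,\dots,K^{(m)}$.

Now prove successively, for $j\le m$, that $K^{(j)}$ is a cut and that $2_j(x)$ exists and lies in $K$ whenever $x\in K^{(j)}$. Each step is an instance of one template. Take $K_m=(K^{(m)})^+$.
\end{proof}

\begin{lemma}\label{lem:reflection}
Let $A$ be finitely axiomatized and sequential. Given $m$ and a sentence $\varphi$ of depth at most $m$, the following is feasibly provable in $A$: the number $\tow(m)$ exists, and if $\varphi$ has an $A$-derivation of depth at most $m$ with at most $\tow(m)$ lines, then $\varphi$.
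\end{lemma}

\begin{proof}
Regard $s$ as the assignment giving the value $(s)_i$ to the $i$-th variable. Let $\Sat_0(\psi,s)$ define satisfaction for literals. By (F2), let $\Sat_{j+1}$ result from $\Sat_j$ by one application of Tarski's clauses. A template, used $m$ times, shows that $\Sat_j$ and $\Sat_{j+1}$ agree on formulae of depth at most $j$. Thus Tarski's clauses for $\Sat_m$, restricted to depth at most $m$, are feasibly provable.

Two consequences are feasibly provable as well.
\begin{enumerate}
\item[(a)] For a given sentence $\chi$ of depth at most $m$, $\forall s\,(\Sat_m(\ulcorner\chi\urcorner,s)\leftrightarrow\chi)$.
\item[(b)] Let $\psi$ have depth at most $m$, and let $\psi'$ result from it by a capture-free substitution $r$ of variables for free variables. If $(s)_v=(s')_{r(v)}$ for every $v$ free in $\psi$, then $\Sat_m(\psi,s)\leftrightarrow\Sat_m(\psi',s')$.
\end{enumerate}
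For (a), go through the subformulae of $\chi$, using (F1) for the syntactic facts. For (b), Tarski's clauses take the assertion for depth $j$ to the assertion for depth $j+1$, and we repeat this step $m$ times.

Call a sequent \emph{valid} if each assignment satisfies one of its members according to $\Sat_m$. By (a), applied to the finitely many axioms, all initial sequents of depth at most $m$ are valid. By Tarski's clauses and (b), every rule preserves validity at this depth. So the following formula $K(x)$ feasibly provably defines a cut:
\begin{center}
in every $A$-derivation of depth at most $m$, the first $x$ lines are valid.
\end{center}
Lemma \ref{lem:shorten} gives $\tow(m)\in K$. Hence the last line of a derivation as in the statement is valid, and (a) yields $\varphi$.
\end{proof}

\subsection{A criterion for feasible reducibility}

\begin{theorem}\label{thm:criterion}
Let $A$ be finitely axiomatized and sequential, let $B$ be a theory, and let $\Gamma$ be a polynomial-time set of sentences in their common language. Suppose that, for some polynomial $p$, the theory $A$ proves:
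\begin{quote}
$(*)$ For all $n$, if $\varphi\in\Gamma$ has a $B$-proof of length at most $n$ and $\tow(p(n))$ exists, then $\varphi$ has an $A$-derivation of depth at most $p(n)$ with at most $\tow(p(n))$ lines.
\end{quote}
Then $B$ is feasibly reducible to $A$ for $\Gamma$.
\end{theorem}

\begin{proof}
We may assume $p(n)\ge n$. Let $\pi$ be a $B$-proof of $\varphi\in\Gamma$, of length $n$. By (F1), compute an $A$-proof of the statement that $\pi$ is such a proof. Append the fixed proof of $(*)$ and the proof given by Lemma \ref{lem:reflection} for $\varphi$ and $m=p(n)$. These three statements imply $\varphi$ by instantiation and modus ponens.
\end{proof}

\begin{corollary}\label{cor:cutfree}
Let $A$ and $\Gamma$ be as above, and let $B$ be finitely axiomatized. Suppose $\EA$ proves that every sentence in $\Gamma$ with a cut-free proof from $B$ has a cut-free proof from $A$. Then $B$ is feasibly reducible to $A$ for $\Gamma$.
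\end{corollary}

\begin{proof}
By Parikh's theorem for $\EA$, the second proof is provably bounded by a fixed number of exponentials in the first. By the subformula property its depth is linear in the length of its conclusion. Together with (F3), this gives $(*)$.
\end{proof}

\begin{remark}
The known speed-up of $\ACA$ over $\PA$ does not conflict with this. Eliminating set variables from a cut-free proof creates induction axioms of very large depth. Over a finitely axiomatized base, the axioms have bounded depth however often they are used.
\end{remark}

\subsection{Adding a short cut}

Model-theoretic conservation proofs often choose a nonstandard element of a definable cut. We now show that this step is feasible.

\begin{definition}
Let $T$ be a sequential theory in the language $L$, and let $I$ be a new unary predicate. Let $\rho(x,y)$ say that either $x=y$, or $x,y\in N$ and $y\le x+1$. The theory $T^I$ adds to $T$ the axioms
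\begin{enumerate}
\item[(I1)] $I(0)$;
\item[(I2)] $\forall x,y\,(I(x)\wedge\rho(x,y)\to I(y))$;
\item[(I3)] $J(0)\wedge\forall x\in N\,(J(x)\to J(x+1))\ \to\ \exists x\in N\,(J(x)\wedge\neg I(x))$, for every $L$-formula $J(x)$.
\end{enumerate}
No scheme of $T$ is extended to formulae containing $I$.
\end{definition}

A theory with a predicate for a proper cut also serves as an intermediate step in \cite{KWY}. The proof below is an asymmetric interpretation, as in \cite{Cantini}.

\begin{theorem}\label{thm:cut}
For every sequential $T$, the theory $T^I$ is feasibly reducible to $T$ for all $L$-sentences.
\end{theorem}

\begin{proof}
Let $A$ be the single axiom expressing sequentiality. Moving the axioms of $T$ used in a proof into the antecedent of its conclusion, we may assume $T=A$. We verify $(*)$ in $\EA$.

Take an $A^I$-proof of an $L$-sentence $\varphi$, of length at most $n$. The equality axiom for $I$ follows from (I2), so we dispense with it. By (F3) there is a cut-free derivation $D$ of $\varphi$ together with negated axioms. Let $h$ be its height and put $m=2^h$.

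Call a formula \emph{mixed} if $I$ occurs in it both positively and negatively. The negation of (I2) is $\exists x\exists y\,\chi$, where
\[
\chi\ =\ I(x)\wedge\bigl(\rho(x,y)\wedge\neg I(y)\bigr).
\]
By the subformula property, every mixed formula in $D$ is an instance of $\chi$, $\exists y\,\chi$ or $\exists x\exists y\,\chi$.

Choose fresh variables $u_0,\dots,u_{m+1}$. Let $\Delta$ be the sequent consisting of the negations of the formulae $u_0=0$ and $u_{j+1}=u_j+1$ for $j\le m$. These formulae, and $x\le u_j$, are understood to include membership in $N$.

For $a\le b\le m$ and a formula $\psi$ that is not mixed, let $\psi[a,b]$ result from the replacements
\[
\neg I(x)\ \longmapsto\ \neg(x\le u_a),\qquad I(x)\ \longmapsto\ x\le u_b .
\]
For a sequent $\Sigma$, form $\Sigma[a,b]$ by deleting the mixed formulae and translating the others. With $\Delta$ as side formulae we can derive $u_a\le u_b$ whenever $a\le b$. Going through subformulae, we therefore obtain derivations of
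\begin{equation}\label{eq:mono}
\Delta,\ \neg\psi[a',b'],\ \psi[a,b]\qquad(a\le a'\le b'\le b),
\end{equation}
where the negation is applied after translating.

\medskip\noindent\emph{Claim.} If $\Sigma$ occurs in $D$ at height $e$, and $b-a\ge 2^e-1$, then $\Delta,\Sigma[a,b]$ is derivable.
\medskip

We proceed from the leaves, which have height $0$. An initial sequent containing $I(x),\neg I(x)$ is handled by $u_a\le u_b$; the other initial sequents remain initial. Weakening, and any inference whose principal formula is not mixed, commute with the translation for the same $a,b$. An existential inference with a mixed principal formula changes only deleted formulae.

There remains the introduction of $\chi$, from premises contained in $\Sigma,I(x)$ and in $\Sigma,\rho(x,y)\wedge\neg I(y)$. Put $d=a+2^{e-1}-1$. Both $[a,d]$ and $[d+1,b]$ are long enough for the premises. Using \eqref{eq:mono}, we derive
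\[
\Delta,\ \Sigma[a,b],\ x\le u_d
\qquad\text{and}\qquad
\Delta,\ \Sigma[a,b],\ \rho(x,y)\wedge\neg(y\le u_{d+1}).
\]
The last formulae of these two sequents contradict each other when $u_{d+1}=u_d+1$. Cuts give $\Delta,\Sigma[a,b]$, proving the claim.

Apply the claim to the end sequent with $a=0$ and $b=m$. The translated negation of (I1) says that $0\not\le u_0$, and is refutable. The translated negation of an instance of (I3) says that $J$ is inductive and that all numbers satisfying $J$ are at most $u_m$. It is refuted by deriving $J(u_0),\dots,J(u_{m+1})$ in turn. Cut away these formulae and the negated $L$-axioms, leaving $\Delta,\varphi$. Finally remove $u_{m+1},\dots,u_0$, in that order, using the existence of successors and of zero.

Every formula used has depth $O(n)$, since the long list $\Delta$ is never made into a single formula. The new derivation has one block for each node of $D$ and each admissible pair $(a,b)$, and each block has size polynomial in $m$ and the size of $D$. The construction is thus elementary in $D$, and its correctness is checked block by block in $\EA$. This proves $(*)$ for a suitable $p$, and Theorem \ref{thm:criterion} applies.
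\end{proof}

\section{The cast: choice, ultrafilters and finite types}

\subsection{Choice and $\beta_k$-models}

We follow \cite{Simpson} for second-order arithmetic and its language $L_2$. The theory $\AC{k+1}$ consists of $\ACA$ and the scheme
\[
\forall n\,\exists Y\,\eta(n,Y)\to\exists Z\,\forall n\,\eta(n,(Z)_n),\qquad\eta\in\Sigma^1_{k+1},
\]
with parameters, where $(Z)_n$ is the $n$-th column of $Z$.

A set $M$ codes the family of its columns, and $X\in M$ means that $X$ is one of them. A \emph{$\beta_k$-submodel} of a model has the same numbers and some of the sets, and agrees with the model about $\Sigma^1_k$ formulae with parameters from the submodel. A coded family with this property is a \emph{coded $\beta_k$-model}. For $k\ge 1$ such a family is closed under arithmetical comprehension.

\begin{definition}
$\RR_0$ is $\ACA$. For $k\ge1$, $\RR_k$ is $\ACA$ plus the sentence ``every set belongs to a coded $\beta_k$-model''.
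\end{definition}

We use the following results from \cite[Sections VII.5--VII.7]{Simpson}.
\begin{enumerate}
\item[(S1)] For $k\le2$, $\CA{k}$ proves $\RR_k$. For $k\ge3$, it does so with the additional axiom $\exists X\forall Y\,(Y\in L(X))$.
\item[(S2)] Let $k\ge1$ and let $X$ be a set in a model of $\CA{k}$. The sets in $L(X)$ form a $\beta_2$-submodel which contains $X$ and satisfies $\CA{k}+\forall Y\,(Y\in L(X))$.
\end{enumerate}

The next lemma, proved in the Appendix, lets us treat $\ACA$, $\RR_k$ and $\AC{k+1}$ as finitely axiomatized.

\begin{lemma}\label{lem:normal}
For each $j\ge1$ there are a $\Sigma^1_j$ formula $V_j(e,a,X)$ and a finite fragment of $\ACA$ with the following property. From a $\Sigma^1_j$ formula $\eta(\bar x,\bar X)$ one computes in polynomial time an index $e$ and a proof, in that fragment, of
\[
\eta(\bar x,\bar X)\leftrightarrow V_j(e,\langle\bar x\rangle,\langle\bar X\rangle).
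\]
Dually for $\Pi^1_j$. Moreover, all axioms of $\ACA$, and all axioms of $\AC{j}$, are feasibly provable from finitely many axioms of the same theory.
\end{lemma}

\subsection{Ultrafilters}

Let $L_\U$ be $L_2$ with a predicate $\U$ on sets. The \emph{ultrafilter axioms} say that $\U$ is closed under supersets and intersections, contains each set or its complement, and has only infinite members.

\begin{definition}
$\ACAU$ consists of $\ACA$, the ultrafilter axioms, and the axiom that for every $W$ the set
\[
\U[W]=\{n:(W)_n\in\U\}
\]
exists.
\end{definition}

This is a finite axiomatization of Towsner's $\ACA+\exists\U$ \cite{Towsner}, in which the last axiom is an instance of comprehension.

A formula is $\Sigma^1_1(\U)$ if it has the form $\exists W\exists V\,(V=\U[W]\wedge\sigma)$, where $\sigma$ is a $\Sigma^1_1$ formula of $L_2$. Let $\ACU$ be choice for such formulae. Taking $\sigma$ universal, we regard $\ACU$ as a single axiom.

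\subsection{Finite types}

Types are generated from $0$ by $\sigma\to\tau$, with $1=0\to0$ and $2=1\to0$. The theory $\RCA^\omega$ \cite{Kohlenbach} has constants for zero, successor, the combinators $\mathsf K$ and $\mathsf S$ at all types, and a recursor $R$ with values of type $0$:
\[
R\,0\,y\,g=y,\qquad R\,(x+1)\,y\,g=g\,(R\,x\,y\,g)\,x .
\]
Equality is primitive at type $0$ and is defined extensionally at higher types. The axioms are those for equality and successor, the defining equations of the constants, extensionality at all types, quantifier-free induction, and $\QF{1,0}$. Here $\QF{\sigma,\tau}$ is
\[
\forall F\,\bigl(\forall x^\sigma\exists y^\tau\,(Fxy=0)\to\exists G\,\forall x^\sigma\,(Fx(Gx)=0)\bigr).
\]
Induction is likewise stated for the formula $fx=0$. The versions for arbitrary quantifier-free formulae follow feasibly by combinatory abstraction.

We read $L_\U$ in this language as follows. An object $f$ of type $1$ represents the set $\{x:fx=0\}$. The arithmetical operations are given by their usual closed terms. Membership in $\U$ is $Uf=0$, for a new constant $U$ of type $2$.

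\begin{definition}
$\HH$ is $\RCA^\omega$ with constants $\mu$ and $U$ of type $2$, the axioms $fx=0\to f(\mu f)=0$ and $Uf\le1$, and the ultrafilter axioms.
\end{definition}

Thus $\HH$ contains Kreuzer's $\ACA^\omega+(\mathcal U)$, with the ultrafilter named by a constant, and it proves $\ACAU$. Note that $\QF{1,0}$ is redundant in $\HH$: take $G=\lambda f.\,\mu(Ff)$.

\section{The performance: feasible elimination of choice and higher types}

Given Theorem \ref{thm:cut}, the elimination of choice needs only ordinary model theory. The link is the following lemma.

\begin{lemma}\label{lem:submodel}
Let $T$ extend $\ACA$, possibly in a larger language. Let $B$ be a finitely axiomatized extension of $\ACA$ in $L_2$ or $L_\U$. Suppose that fixed formulae define, in every model of $T$, a family of structures indexed by a parameter, such that
\begin{enumerate}
\item each structure in the family satisfies $B$, and its $L_2$-reduct is a $\beta_m$-submodel;
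\item each set belongs to some structure in the family.
\end{enumerate}
Then $B$ is feasibly reducible to $T$ for $\Pi^1_{m+2}$ sentences.
\end{lemma}

\begin{proof}
Let $V(e)=\forall X\exists Y\,\theta(e,X,Y)$, with $\theta\in\Pi^1_m$, be universal for $\Pi^1_{m+2}$ sentences as in Lemma \ref{lem:normal}. By the two assumptions and the completeness theorem, $T$ has fixed proofs that every structure in the family satisfies $B$, and that for all $e$, if $V(e)$ holds in all these structures, then $V(e)$.

Given a $B$-proof of a $\Pi^1_{m+2}$ sentence $\varphi$, extend it to a proof of the corresponding $V(e)$. Relativize this proof to an arbitrary structure in the family, apply the two fixed proofs, and pass back from $V(e)$ to $\varphi$.
\end{proof}

\subsection{Feasible reduction of $\AC{k+1}$ to $\CA{k}$}

The model below is the familiar union of a chain along a cut; compare \cite{Friedman} and \cite[Section IX.4]{Simpson}.

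\begin{proposition}\label{prop:chain}
For every $k\ge0$, $\AC{k+1}$ is feasibly reducible to $\RR_k$ for $\Pi^1_{k+2}$ sentences.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:cut}, it suffices to verify the assumptions of Lemma \ref{lem:submodel} for $T=\RR_k^I$ and $m=k$. Fix a model of $T$. We identify $I$ with its restriction to numbers, which is a cut.

A \emph{chain over $X$ of length $c$} is a coded sequence $(M_i)_{i\le c}$ such that
\begin{itemize}
\item $X\in M_0$;
\item for $i<c$, every set that is $\Sigma^0_1$ in the code $M_i$ belongs to $M_{i+1}$;
\item if $k\ge1$, every $M_i$ is a coded $\beta_k$-model.
\end{itemize}
In $\RR_k$, every set has a chain of length $0$ over it, and every chain can be extended by one step. So the formula ``over every set there is a chain of length $c$'' is inductive in $c$. By (I3), over every set there is a chain whose length is outside $I$. To each chain of length $c\notin I$ we attach the structure whose sets are
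\[
\mathcal M=\{Y:\exists i\in I\ (Y\in M_i)\}.
\]
Assumption 2 of the lemma holds. We check assumption 1.

\medskip\noindent\emph{Comprehension.}
The code $M_i$ and all its columns belong to $M_{i+1}$. By arithmetical induction, the families $M_i$ increase with $i$. Joins of members of $M_i$, and sets that are $\Sigma^0_1$ in such joins, belong to $M_{i+1}$. Since $I$ is closed under successor, $\mathcal M$ is closed under arithmetical definability. It inherits set induction, so it satisfies $\ACA$. It also contains the code $M_i$ for each $i\in I$.

\medskip\noindent\emph{Absoluteness.}
For $k=0$ there is nothing to prove. For $k\ge1$, a true $\Sigma^1_k$ formula with parameters in $\mathcal M$ has its parameters in some $M_i$ with $i\in I$, and hence has a true witness there. By the Tarski--Vaught argument, $\mathcal M$ is a $\beta_k$-submodel.

\medskip\noindent\emph{Choice.}
Merging existential set quantifiers, it is enough to treat $\Pi^1_k$ formulae. Suppose $\mathcal M\models\forall n\exists Y\,\theta(n,Y)$, where $\theta\in\Pi^1_k$ has parameters in $M_{i}$ and $i\in I$. For $i\le j\le c$, consider
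\[
P(j):\qquad\forall n\,\exists e\ \ M_j\models\theta(n,(M_j)_e).
\]
This is arithmetical in $j$ and the chain, because the set quantifiers of $\theta$ become quantifiers over column indices.

If $j\notin I$, then $\mathcal M\subseteq M_j$, and $P(j)$ holds by absoluteness. In particular $P(c)$ holds. By arithmetical induction there is a least $j\ge i$ with $P(j)$. This $j$ lies in $I$. Otherwise $j>i$ and $j-1\notin I$, so that $P(j-1)$ would hold.

For each $n$, let $(Z)_n=(M_j)_e$, where $e$ is the least witness for $n$ in $P(j)$. The set $Z$ is arithmetical in $M_j$, so $Z\in\mathcal M$. By absoluteness, $\mathcal M\models\forall n\,\theta(n,(Z)_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:choice}]
For $k\le2$, combine Proposition \ref{prop:chain} with (S1). For $k\ge3$, (S1) and (S2) show that the submodels $L(X)$ satisfy the assumptions of Lemma \ref{lem:submodel} with $T=\CA{k}$, $B=\RR_k$ and $m=2$. So $\RR_k$ is feasibly reducible to $\CA{k}$ for $\Pi^1_4$ sentences. Compose this reduction with Proposition \ref{prop:chain}.
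\end{proof}

\subsection{Feasible reduction of $\ACAU+\ACU$ to $\ACA$}

\begin{proposition}\label{prop:ultra}
$\ACAU+\ACU$ is feasibly reducible to $\ACA$ for $\Pi^1_2$ sentences.
\end{proposition}

\begin{proof}
We modify the preceding proof for $k=0$. Write $\subseteq^*$ for inclusion modulo finite sets. Equip a chain with infinite sets $C_0\supseteq\dots\supseteq C_c$ such that
\begin{itemize}
\item for each $Y\in M_i$, either $C_i\subseteq^*Y$ or $C_i\cap Y$ is finite;
\item $C_i\in M_{i+1}$ for $i<c$.
\end{itemize}
In $\ACA$, every infinite set has an infinite subset that is cohesive for a given coded family. Such chains can therefore be started and extended: let $M_{c+1}$ list the sets that are $\Sigma^0_1$ in $M_c\oplus C_c$, and then choose $C_{c+1}$. By (I3), over every set there is such a chain of length $c\notin I$.

Define $\mathcal M$ as before, and put
\[
\U=\{Y\in\mathcal M:C_c\subseteq^*Y\}.
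\]
The ultrafilter axioms hold. For $Y\in M_i$ with $i\in I$, cohesiveness gives
\begin{equation}\label{eq:local}
Y\in\U\iff C_i\subseteq^*Y.
\end{equation}
If $W\in M_i$, all columns of $W$ lie in $M_{i+1}$. By \eqref{eq:local}, $\U[W]$ is arithmetical in $W$ and $C_{i+1}$, and so belongs to $\mathcal M$. Hence $(\mathcal M,\U)\models\ACAU$.

For $\ACU$, suppose that for each $n$ there are $Y,Y',W,V\in\mathcal M$ with
\begin{equation}\label{eq:witness}
V=\{r:C_c\subseteq^*(W)_r\}\quad\text{and}\quad\theta(n,Y,Y',W,V),
\end{equation}
where $\theta$ is arithmetical with parameters in $\mathcal M$. Let $P(j)$ say that for each $n$ such witnesses exist in $M_j$. This is arithmetical, and it holds for all $j\le c$ outside $I$. As before, it holds for some $j\in I$.

For $W\in M_j$ we may replace $C_c$ in \eqref{eq:witness} by $C_{j+1}$. Choosing witnesses with least indices in $M_j$ therefore gives a sequence that is arithmetical in $M_j$, $C_{j+1}$ and the parameters. This sequence belongs to $\mathcal M$.

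Lemma \ref{lem:submodel} and Theorem \ref{thm:cut} complete the proof.
\end{proof}

\subsection{Feasible reduction of $\HH$ to $\ACAU$}

Hunter \cite{Hunter} extended models of $\ACA$ to all finite types by a term model. We build a term model inside the second-order theory, with the sizes of terms restricted to a cut that depends on the given proof.

\begin{proposition}\label{prop:terms}
For all $L_\U$-sentences, $\HH$ is feasibly reducible to $\ACAU$, and $\HH+\QF{0,1}$ is feasibly reducible to $\ACAU+\ACU$.
\end{proposition}

\begin{proof}
Let $\pi$ be the given proof. Choose $n$, linear in its length, that bounds the heights of the types in $\pi$ and in the finitely many fixed terms used below. We work in $\ACAU$.

\medskip\noindent\emph{Step 1: terms.}
Consider simply typed $\lambda$-terms over the following constants: $R$, $\mu$, $U$, a constant $\bar a$ of type $0$ for each number $a$, and a constant $\bar f$ of type $1$ for each function $f$. Constants have size $1$. A term is coded by a set, which records its finite syntactic tree and the functions at its leaves. We identify constants for equal functions. All syntactic notions are then arithmetical.

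Each term $t$ has a unique $\eta$-long $\beta$-normal form $\nf(t)$, and convertible terms have the same normal form. If $t$ has size $x$ and its subterms have types of height at most $n$, then $\nf(t)$ has size at most $2_{dn}(x)$, for an absolute constant $d$. These are the standard normalization results for the simply typed calculus \cite{TS}, whose proofs by reduction of the highest redexes formalize in $\PA$.

Call a normal term of type $0$ \emph{basic} if all its free variables have type $0$. Inspecting head symbols shows that basic terms are generated by
\[
y,\quad\bar a,\quad\bar f\,r,\quad\mu(\lambda y.r),\quad U(\lambda y.r),\quad R\,r_1\,r_2\,(\lambda yz.r_3),
\]
where $y,z$ have type $0$ and $r,r_1,r_2,r_3$ are basic.

\medskip\noindent\emph{Step 2: valuations.}
A \emph{valuation} for a basic term gives a number to each of its basic subterms under each assignment of numbers to variables, subject to the evident clauses. The constant $\bar f$ acts as $f$, and $R$ as primitive recursion. The constant $\mu$ returns the least zero of its argument, or $0$ if there is none. The constant $U$ returns $0$ if the zero set of its argument lies in $\U$, and $1$ otherwise. Any two valuations agree, by arithmetical induction on subterms.

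Let $K(x)$ say that every basic term has a valuation on its basic subterms of size at most $x$. This is a cut. To pass from $x$ to $x+1$, collect the zero sets needed for the clauses for $U$ as the columns of one set $W$. The new values are then arithmetical in the term, the old values and $\U[W]$.

\medskip\noindent\emph{Step 3: small terms.}
Take $K_{dn}$ from Lemma \ref{lem:shorten}. Let $D_\sigma$ consist of the closed terms of type $\sigma$ whose size is in $K_{dn}$ and whose subterms have types of height at most $n$. These classes are closed under application, since $K_{dn}$ is closed under addition. They contain the constants, and the $\lambda$-terms for the combinators in $\pi$.

The normal form of a member of $D_\sigma$ has size in $K$. So each $t\in D_0$ has a value $\val(t)$, namely that of $\nf(t)$. If $s\in D_1$ and $\nf(s)=\lambda y.r$, then $\nf(s\bar a)=r[\bar a/y]$. Hence the function
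\[
\hat s(a)=\val(s\bar a)
\]
exists: it can be read off a single valuation for $r$. The same holds for $\hat s(a,b)=\val(s\bar a\bar b)$ when $s$ has type $0\to0\to0$. The clauses for valuations now give:
\begin{itemize}
\item $\val(\bar a)=a$ and $\val(\bar f\,t)=f(\val(t))$;
\item $\val(\mu s)$ is the least zero of $\hat s$, or $0$ if there is none;
\item $\val(Us)$ is $0$ if the zero set of $\hat s$ is in $\U$, and $1$ otherwise;
\item $\val(R\,t\,t'\,s)$ is obtained by $\val(t)$ steps of primitive recursion with $\hat s$, starting from $\val(t')$.
\end{itemize}

\noindent\emph{Step 4: the extensional collapse.}
Define relations on the classes $D_\sigma$ by
\begin{align*}
t\approx_0t'&\iff\val(t)=\val(t'),\\
s\approx_{\sigma\to\tau}s'&\iff\forall t,t'\,(t\approx_\sigma t'\to st\approx_\tau s't').
\end{align*}
Interpret type $\sigma$ as $E_\sigma=\{t\in D_\sigma:t\approx_\sigma t\}$, application as application of terms, and equality at type $0$ as $\approx_0$. Induction on the type, carried out outside the theory, shows:
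\begin{enumerate}
\item[(i)] $\approx_\sigma$ is symmetric and transitive;
\item[(ii)] $\approx_\sigma$ is unaffected by replacing a term with a convertible member of $D_\sigma$;
\item[(iii)] on $E_\sigma$, the relation $\approx_\sigma$ coincides with the interpretation of extensional equality.
\end{enumerate}
For the nontrivial direction of (iii), let $s,s'\in E_{\sigma\to\tau}$ agree on $E_\sigma$, and let $t\approx t'$. Then $t\in E_\sigma$ by (i), so $st\approx s't\approx s't'$.

\medskip\noindent\emph{Step 5: the axioms.}
The classes $E_\sigma$ are closed under application, and (iii) gives extensionality. By (ii), the combinators lie in these classes and satisfy their equations. By Step 3, so do zero, successor and $R$; the constants $\bar a$, $\bar f$, $\mu$ and $U$ lie in these classes too. We have
\begin{equation}\label{eq:ground}
t\approx_0\overline{\val(t)}\quad(t\in E_0),\qquad s\approx_1\overline{\hat s}\quad(s\in E_1).
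\end{equation}
So, modulo $\approx$, the interpreted numbers and functions are exactly the original ones. Step 3 shows that this identification respects the arithmetical operations and the ultrafilter. Induction and the axioms for $\mu$ and $U$ follow, and with them $\QF{1,0}$.

Now assume $\ACU$, and let $F$ satisfy the antecedent of $\QF{0,1}$. By \eqref{eq:ground}, for each $a$ there is an $f$ with $\val(F\bar a\bar f)=0$. This is a $\Sigma^1_1(\U)$ relation between $a$ and $f$. Indeed, it asserts the existence of a valuation, a set $W$ listing the relevant zero sets, and $V=\U[W]$, subject to arithmetical conditions.

Choice gives a sequence $(f_a)$ of witnesses. Let $g(\langle a,b\rangle)=f_a(b)$. Using combinators and a closed term for pairing, form $G=\lambda yz.\,\bar g\langle y,z\rangle$ in $E_{0\to1}$. Then $G\bar a\approx\overline{f_a}$ for every $a$, so $G$ is the required choice function.

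\medskip\noindent\emph{Step 6: lengths.}
Steps 1--3 use only fixed theorems about a number $n$ and a predicate letter for $K_{dn}$, together with Lemma \ref{lem:shorten}. The definition of $\approx_{\sigma\to\tau}$ mentions each of $\approx_\sigma$ and $\approx_\tau$ once, so these formulae have polynomial length. Each step of the induction on types, and each verification in Step 5, is an instance of one of finitely many templates.

We can therefore compute in polynomial time proofs of the interpretations of all axioms in $\pi$, and hence of its conclusion $\varphi$. Finally, \eqref{eq:ground} and an induction on the subformulae of $\varphi$ give a feasible proof that the interpretation of $\varphi$ is equivalent to $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}]
Part 1 is the first assertion of Proposition \ref{prop:terms}. For part 2, compose its second assertion with Proposition \ref{prop:ultra}.
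\end{proof}

\section{Open Questions}

We have not examined in which theory the correctness of our algorithms can be proved. Nor does the chain construction say anything about sentences beyond $\Pi^1_2$ when an ultrafilter and choice are both present.

\medskip\noindent\textbf{Question A.} Can the reductions of Theorems \ref{thm:choice} and \ref{thm:types} be verified in Cook's theory $\mathsf{PV}$?

\medskip\noindent\textbf{Question B.} Is $\HH+\QF{0,1}$ conservative over $\AC{1}$ for all $L_2$-sentences? If so, is there a feasible reduction?

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
A \emph{$d$-satisfaction set} for $X$ is a set of pairs $(\theta,a)$ obeying Tarski's clauses, where $\theta$ ranges over arithmetical formulae of depth at most $d$, the number $a$ codes an assignment to the number variables, and the set variables denote the components of $X$. This is an arithmetical condition. A finite fragment of $\ACA$ proves that there is such a set for $d=0$, that one for $d$ extends to one for $d+1$, and that any two agree on their common domain.

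Given an arithmetical formula $\theta$ of depth $d$, apply the extension statement $d$ times to obtain a $d$-satisfaction set $S$. Going through the subformulae of $\theta$, and using (F1), we feasibly prove
\[
\theta(\bar x,\bar X)\leftrightarrow(\ulcorner\theta\urcorner,\langle\bar x\rangle)\in S.
\]
Comprehension for $\theta$ now follows from one fixed instance of comprehension with parameter $S$.

Moreover, $\theta$ is feasibly equivalent both to ``some $d$-satisfaction set contains $(\ulcorner\theta\urcorner,\langle\bar x\rangle)$'' and to ``every $d$-satisfaction set contains it''. These are instances of a fixed $\Sigma^1_1$ formula and of a fixed $\Pi^1_1$ formula. In a $\Sigma^1_j$ formula, replace the matrix by the version that matches the innermost set quantifier, and merge like quantifiers by pairing. This gives $V_j$. Every instance of $\Sigma^1_j$ choice then follows feasibly from the single instance for $V_j$, with the index as a parameter.
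\end{proof}

\begin{thebibliography}{99}

\bibitem{Avigad} J. Avigad, Formalizing forcing arguments in subsystems of second-order arithmetic, \emph{Annals of Pure and Applied Logic} 82 (1996).

\bibitem{BS} J. Barwise and J. Schlipf, On recursively saturated models of arithmetic, in \emph{Model Theory and Algebra}, Lecture Notes in Mathematics 498, Springer, 1975.

\bibitem{Cantini} A. Cantini, On the relation between choice and comprehension principles in second order arithmetic, \emph{Journal of Symbolic Logic} 51 (1986).

\bibitem{ELW} A. Enayat, M. {\L}e{\l}yk and B. Wcis{\l}o, Truth and feasible reducibility, \emph{Journal of Symbolic Logic} 85 (2020); arXiv:1902.00392.

\bibitem{FS} S. Feferman and W. Sieg, Proof-theoretic equivalences between classical and constructive theories for analysis, in Lecture Notes in Mathematics 897, Springer, 1981.

\bibitem{Friedman} H. Friedman, Iterated inductive definitions and $\Sigma^1_2$-AC, in \emph{Intuitionism and Proof Theory}, North-Holland, 1970.

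\bibitem{Hajek} P. H\'ajek, Interpretability and fragments of arithmetic, in \emph{Arithmetic, Proof Theory, and Computational Complexity}, Oxford University Press, 1993.

\bibitem{HP} P. H\'ajek and P. Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.

\bibitem{Hunter} J. Hunter, \emph{Higher-Order Reverse Topology}, PhD thesis, University of Wisconsin--Madison, 2008.

\bibitem{Kohlenbach} U. Kohlenbach, Higher order reverse mathematics, in \emph{Reverse Mathematics 2001}, Lecture Notes in Logic 21, 2005.

\bibitem{KWY} L. A. Ko{\l}odziejczyk, T. L. Wong and K. Yokoyama, Ramsey's theorem for pairs, collection, and proof size, arXiv:2005.06854.

\bibitem{Kreuzer1} A. P. Kreuzer, Non-principal ultrafilters, program extraction and higher order reverse mathematics, arXiv:1109.4277.

\bibitem{Kreuzer2} A. P. Kreuzer, On idempotent ultrafilters in higher-order reverse mathematics, arXiv:1208.1424.

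\bibitem{Cuts} P. Pudl\'ak, Cuts, consistency statements and interpretations, \emph{Journal of Symbolic Logic} 50 (1985).

\bibitem{Pudlak} P. Pudl\'ak, The lengths of proofs, in \emph{Handbook of Proof Theory}, Elsevier, 1998.

\bibitem{Sato} K. Sato, A new model construction by making a detour via intuitionistic theories III: Ultrafinitistic proofs of conservations of $\Sigma^1_1$ collection, \emph{Annals of Pure and Applied Logic} 174 (2023).

\bibitem{Simpson} S. G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd edition, Cambridge University Press, 2009.

\bibitem{Suzuki} Y. Suzuki, Dependent choice and iterated $\beta_n$-model reflection, arXiv:2610.36982.

\bibitem{Towsner} H. Towsner, Ultrafilters in reverse mathematics, \emph{Journal of Mathematical Logic} 14 (2014).

\bibitem{TS} A. S. Troelstra and H. Schwichtenberg, \emph{Basic Proof Theory}, 2nd edition, Cambridge University Press, 2000.

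\bibitem{Visser} A. Visser, Interpretability logic, in \emph{Mathematical Logic} (P. Petkov, ed.), Plenum, 1990.

\end{thebibliography}

\end{document}
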